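\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\makeatletter\let\c@equation\c@theorem\makeatother
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Mfd}{\mathrm{Mfd}^{\partial}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
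\newcommand{\cD}{\mathcal D}
\newcommand{\h}[1]{\langle #1\rangle}
\newcommand{\sd}{\operatorname{sd}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\title[$K$-theory of spaces via cutting and pasting]{Algebraic $K$-theory of spaces via cutting and pasting of manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoekzema, Merling, Murray, Rovi and Semikina attached a $K$-theory space to the cutting and pasting of compact manifolds along closed hypersurfaces, and mapped it to $K(\Z)$ by a derived Euler characteristic. We allow arbitrary decompositions into open subsets of finite homotopy type, and we stabilize the dimension. We prove that the derived Euler characteristic then becomes an equivalence onto Waldhausen's $A(B)$, where $B$ classifies the tangential structure. For oriented manifolds this identifies all the higher cut and paste groups. For framed manifolds it gives a model of $A(X)$ that uses neither weak equivalences nor a topology on diffeomorphism groups.
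\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A closed oriented manifold can be changed by cutting it along a hypersurface and regluing by a diffeomorphism. The additive invariants of this operation are known: they are generated by the Euler characteristic and the signature \cite{KKNO}. For polytopes and for varieties, Zakharevich \cite{Zak} and Campbell \cite{Cam} showed that the universal group of such invariants is $\pi_0$ of a $K$-theory spectrum. The higher homotopy groups record the ways in which an object can be taken apart and reassembled into itself.

Hoekzema, Merling, Murray, Rovi and Semikina \cite{HMMRS} brought this idea to manifolds, using the $K$-theory of categories with squares \cite{CKMZ}. They constructed a space $K^\square(\Mfd_n)$, computed its $\pi_0$, and lifted the Euler characteristic to a map $K^\square(\Mfd_n)\to K(\Z)$. Versions for cobordism and for group actions followed \cite{HRS,MNSSW}. Merling, Raptis and Semikina \cite{MRS} lifted the derived Euler characteristic further, to Waldhausen's $A(BSO(n))$. They related it to the map of B\"okstedt and Madsen \cite{BM} and used it to detect elements of $\pi_1$. This work raises two basic questions. What are the higher cut and paste groups, and how much of them does the derived Euler characteristic see?

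In all of these constructions the cuts are closed hypersurfaces, which may not cross one another or meet the boundary. The reason, explained in \cite{HMMRS}, is that crossing cuts produce corners. Open subsets have no such defect. In this paper we use them to lift the restriction, and we answer both questions for the resulting theory.

Fix a stable tangential structure $\Theta$, such as an orientation, with classifying space $B$. Let $\Op^\Theta_n$ be the category with squares whose objects are the $n$-dimensional $\Theta$-manifolds of finite homotopy type, whose morphisms are the open embeddings, and whose distinguished squares are the squares
\[
\begin{array}{ccc}
M\cap M'&\longrightarrow&M\\
\downarrow&&\downarrow\\
M'&\longrightarrow&M\cup M'.
\end{array}
\]
Multiplying by an open interval raises the dimension, and we put
\[
K^\square(\Op^\Theta_\infty)=\hocolim_n K^\square(\Op^\Theta_n).
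\]
As in \cite{HMMRS}, these are ordinary categories, with no topology on embeddings or on tangential structures. For oriented manifolds, passing to interiors gives a map $K^\square(\Mfd_n)\to K^\square(\Op^{SO}_n)$, and the derived Euler characteristic of \cite{HMMRS} factors through it.

\begin{introthm}\label{main}
Suppose that $B$ has the weak homotopy type of a CW complex with finite skeleta. Then the derived Euler characteristic
\[
K^\square(\Op^\Theta_\infty)\longrightarrow A(B)
\]
is an equivalence of infinite loop spaces. The same is true if only interiors of compact manifolds are admitted as objects.
\end{introthm}

So every higher cut and paste invariant of this theory is an invariant of the homotopy type over $B$, although the definition never compares manifolds by homotopy equivalences. In the other direction, the theorem is a new description of $A$-theory. For a finite complex $X$, the space $A(X)$ is the cut and paste $K$-theory of stably framed manifolds with a map to $X$. In particular this $K$-theory contains the Whitehead group of $\pi_1X$ and, when $X$ is a compact manifold, a delooping of the stable $h$-cobordism space of $X$ \cite{WJR}.

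For oriented manifolds, Theorem~\ref{main} and known results on $A$-theory give the following. Write $K_i^\square=\pi_iK^\square(\Op^{SO}_\infty)$.

\begin{introthm}\label{oriented}
There are isomorphisms $K_i^\square\cong\pi_iA(BSO)$ for all $i$.
\begin{enumerate}
\item Every $K_i^\square$ is finitely generated. The derived Euler characteristic $K_i^\square\to K_i(\Z)$ is an isomorphism for $i=0,1$, so $K_0^\square=\Z$ and $K_1^\square=\Z/2$.
\item The map $K_i^\square\otimes\Q\to K_i(\Z)\otimes\Q$ is surjective for all $i$. Its kernel is dual to the space of exact forms of degree $i-1$ in
\[
\Q[p_1,p_2,\dots]\otimes\Lambda(dp_1,dp_2,\dots),\qquad |p_j|=4j,\quad|dp_j|=4j-1.
\]
\end{enumerate}
\end{introthm}

Thus Borel's classes in degrees $5,9,13,\dots$ are nonzero cut and paste invariants. They vanish on classes coming from smooth group actions on compact manifolds, by the index theorem of Dwyer, Weiss and Williams \cite{DWW}.

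We stress what is not proved. Theorem~\ref{main} does not compute the space $K^\square(\Mfd_n)$ of \cite{HMMRS}, which has fewer relations and sees the signature. We also do not obtain a range in which $K^\square(\Op^\Theta_n)$ agrees with its stabilization.

The main idea is visible on $\pi_0$. Let $N\subset M$ be an open subset whose inclusion is a homotopy equivalence, and set
\[
D=(N\times\R)\cup\bigcup_{k\ge0}M\times(k,k+1).
\]
This manifold is homotopy equivalent to $N$. It is obtained from its own translate by gluing in $M\times(0,1)$ along $N\times(0,1)$. Hence $[M\times(0,1)]=[N\times(0,1)]$. The work lies in making this argument coherent in all degrees, within a category that lacks most pushouts.

Infinite repetition of this kind goes back to Eilenberg and Mazur \cite{Maz}. Mather \cite{Mat} and Segal \cite{Seg} used it to study discrete groups of homeomorphisms and diffeomorphisms. The outline of our proof follows Waldhausen's fibration and approximation theorems \cite{Wal85}. Those theorems do not apply here, so we prove the statements we need directly. Earlier descriptions of $A$-theory by manifolds \cite{WJR} use moduli spaces of $h$-cobordisms. Earlier descriptions of Waldhausen $K$-theory by squares or by cobordisms \cite{HMMRS,CKMZ,RS} have the weak equivalences built in.

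The paper has four further sections. Section~\ref{setup} defines the $K$-theory and writes the derived Euler characteristic as a composite of three maps. Section~\ref{build} contains the geometric constructions. Section~\ref{compare} shows that the first and third maps are equivalences. Section~\ref{swindle} treats the second map and proves Theorems~\ref{main} and~\ref{oriented}.

\subsection*{Conventions}
Manifolds are smooth, Hausdorff, second countable and of pure dimension. They have no boundary unless they are called compact. All embeddings are open unless we say otherwise. We write $I=(0,1)$. A space is \emph{homotopy finite} if it is homotopy equivalent to a finite CW complex. We write $\cS_{/B}$ for the $\infty$-category of spaces over $B$, and colimits of spaces are homotopy colimits. A functor is a \emph{weak equivalence} if it is one on classifying spaces.

\section{$K$-theory of open manifolds}\label{setup}

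\subsection{The category with squares}
Let $G=\colim_k GL_k(\R)$ and let $\Theta$ be a $G$-space. Put $B=\Theta_{hG}$. We assume that $B$ is equivalent to a CW complex with finite skeleta $B^{(d)}$, and we identify it with such a complex.

For an $n$-manifold $M$ let $P(M)=\mathrm{Fr}(M)\times_{GL_n(\R)}G$ be its stable frame bundle. A \emph{$\Theta$-structure} on $M$ is a $G$-map $P(M)\to\Theta$. Embeddings of $\Theta$-manifolds must preserve the structures strictly. For an open subset $V\subset\R^k$ we have $P(M\times V)=P(M)\times V$, so $M\times V$ is again a $\Theta$-manifold. Translations of $\R^k$ preserve these product structures.

\begin{exmp}
If $\Theta=\pi_0G$, a structure is an orientation and $B\simeq BSO$. If $\Theta=G\times X$ for a finite complex $X$, a structure is a stable framing together with a map to $X$, and $B\simeq X$.
\end{exmp}

\begin{definition}
The category with squares $\Op_n^\Theta$ has as objects the homotopy finite $\Theta$-manifolds of dimension $n$. Its horizontal and vertical maps are the embeddings, its distinguished squares are the pushout squares of underlying spaces, and its basepoint is $\emptyset$. Disjoint union makes it symmetric monoidal.
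\end{definition}

For a category with squares $\mathcal C$, let $\mathcal C^{(p)}$ be the category whose objects are sequences of $p$ horizontal maps and whose morphisms are ladders of distinguished squares. By definition \cite{HMMRS,CKMZ},
\[
K^\square(\mathcal C)=\Omega|N_\bullet\mathcal C^{(\bullet)}|.
\]
The functor $M\mapsto M\times I$ gives maps $K^\square(\Op_n^\Theta)\to K^\square(\Op^\Theta_{n+1})$. Their homotopy colimit is $K^\square(\Op^\Theta_\infty)$.

\begin{rem}\label{tame}
Let $M$ be homotopy finite of dimension at least $5$. By \cite{Gui}, $M\times\R$ is homeomorphic to the interior of a compact manifold. Its ends therefore satisfy the hypotheses of Siebenmann's end theorem \cite{Sie}, so it is also diffeomorphic to such an interior. Hence in large dimensions stabilization lands in the full subcategory of interiors of compact manifolds. Restricting to that subcategory does not change the homotopy colimit.
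\end{rem}

\subsection{The derived Euler characteristic}
A $\Theta$-manifold $M$ determines an object $\h M=(P(M)_{hG}\to B)$ of $\cS_{/B}$, whose underlying space is equivalent to $M$. This is functorial in embeddings, and projection gives a natural equivalence $\h{M\times I}\simeq\h M$. For an open subset $M_0\subset M$ put
\[
\h{M,M_0}=B\cup_{\h{M_0}}\h M .
\]
This is a retractive space over $B$, that is, a pointed object of $\cS_{/B}$.

Call a retractive space \emph{finite} if it is equivalent to one obtained from $B$ by attaching finitely many cells. The finite retractive spaces form a pointed $\infty$-category $\cR$ with finite colimits. Let $S_p\cR$ be the space of $p$-simplices in its $S_\bullet$-construction, which is the space of sequences $Y_1\to\dots\to Y_p$ in $\cR$. Then $A(B)=\Omega|S_\bullet\cR|$ \cite{Wal85}.

\begin{definition}
A \emph{$p$-flag} $M$ is a sequence $M_0\subset\dots\subset M_p$ of open subsets of a $\Theta$-manifold $U$. A \emph{map of flags} is an embedding $f\colon M_p\to M_p'$ with $f^{-1}(M_i')=M_i$ for all $i$. It is
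\begin{enumerate}
\item an \emph{excision} if its image contains $M_p'\setminus M_0'$;
\item an \emph{equivalence} if $\h{M_i,M_0}\to\h{M_i',M_0'}$ is an equivalence for all $i$.
\end{enumerate}
A flag is \emph{finite} if every $M_i$ is homotopy finite. It is \emph{relatively finite} if every $\h{M_i,M_0}$ is finite.
\end{definition}

Maps of flags ignore the ambient manifold $U$. We record it only to make certain functors strictly simplicial, and when we construct a flag we take $U=M_p$.

Finite flags are relatively finite. Excisions are equivalences, by the Mayer--Vietoris property of open covers. So in each dimension $n$ we have three simplicial categories
\[
\cF_\bullet(n)\subset\cE_\bullet(n)\subset\cW_\bullet(n),
\]
defined as follows:
\begin{itemize}
\item $\cF_p(n)$ consists of the finite $p$-flags and excisions;
\item $\cE_p(n)$ consists of the relatively finite $p$-flags and excisions;
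\item $\cW_p(n)$ consists of the relatively finite $p$-flags and equivalences.
\end{itemize}
When $n$ is omitted, we mean the colimit along $M\mapsto M\times I$. In the colimit $M$ and $M\times I^k$ are the same object, and every finite diagram comes from some finite dimension.

A ladder of distinguished squares is the same thing as an excision. Hence $\cF_p(n)$ is equivalent to $(\Op_n^\Theta)^{(p)}$, and $K^\square(\Op^\Theta_\infty)\simeq\Omega|\cF_\bullet|$. Sending a flag to the diagram $(i\le j)\mapsto\h{M_j,M_i}$ gives a simplicial map $\cW_\bullet\to S_\bullet\cR$.

\begin{definition}
The \emph{derived Euler characteristic} is the map obtained by looping the composite
\begin{equation}\label{three}
|\cF_\bullet|\longrightarrow|\cE_\bullet|\longrightarrow|\cW_\bullet|\longrightarrow|S_\bullet\cR|.
\end{equation}
\end{definition}

All three maps respect disjoint unions, so this is a map of infinite loop spaces. Its composite with the linearization $A(B)\to K(\Z)$ is induced by the singular chain functor. That composite is the map used in Theorem~\ref{oriented}, and on interiors of compact manifolds it is the map of \cite{HMMRS}.

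\section{Building manifolds from homotopy types}\label{build}

We need to imitate three homotopical constructions with Hausdorff manifolds and open embeddings. Each of them costs some extra dimensions.

\subsection{Realizing maps}

\begin{lemma}\label{realize}
Let $M$ be a $\Theta$-manifold, let $Y$ be a finite complex over $B$, and let $\h M\to Y$ be a map in $\cS_{/B}$. For some $k$ there are an embedding of $\Theta$-manifolds $M\times I^k\to N$ and an equivalence $\h N\simeq Y$ under $\h M$.
\end{lemma}

\begin{proof}
Represent $Y\to B\to BG$ by a vector bundle $\xi$. Replace $Y$ by a homotopy equivalent open subset of a Euclidean space, and let $N$ be the total space of $\xi$. Then $TN$ is stably $\xi$, so $N$ has a $\Theta$-structure $\ell$ with $\h N\simeq Y$.

The given map now yields a map $f\colon M\to N$ and a stable isomorphism $TM\cong f^*TN$. Multiply $N$ by a Euclidean space, so that $f$ is homotopic to a closed embedding of codimension $k>\dim M+1$. The stable isomorphism gives a stable trivialization of the normal bundle. Since $k$ is large, this comes from an actual trivialization. We obtain a tubular neighborhood $e\colon M\times\R^k\to N$ that induces the given map over $BG$, and we may choose it so that $e(M\times[0,1]^k)$ is closed in $N$.

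Because the given map lies over $B$, it provides a homotopy from $e^*\ell$ to the product structure. Restrict this homotopy to $M\times[0,1]^k$ and extend it to a homotopy of $\ell$ on all of $N$. For the resulting structure on $N$, the restriction of $e$ to $M\times I^k$ is an embedding of $\Theta$-manifolds with the required property.
\end{proof}

\subsection{Pushouts and colimits}
For a space $Y$ and $0\le j\le p$, let $j_!Y$ be the sequence of spaces indexed by $[p]$ that is empty before $j$ and constant at $Y$ from $j$ on.

\begin{lemma}\label{cylinder}
Let $M$ be a $p$-flag and $M_j\subset N$ an embedding. There is a map of flags $M\times I\to M'$ such that $\h{M'_\bullet}$ is the pushout of
\[
\h{M_\bullet}\longleftarrow j_!\h{M_j}\longrightarrow j_!\h N.
\]
If $j=0$, this map is an excision.
\end{lemma}

\begin{proof}
Put $M_i'=M_i\times(0,1)$ for $i<j$. For $i\ge j$ put
\[
M_i'=\big(M_i\times(0,1)\big)\cup\big(M_j\times(0,2)\big)\cup\big(N\times(1,2)\big).
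\]
This is Hausdorff, because two points with the same last coordinate lie in one of the three open pieces. The union of the last two pieces is equivalent to $N$, and it meets the first piece in $M_j\times(0,1)$. Both claims follow.
\end{proof}

For a finite poset $\Lambda$, let $\Lambda^\bot$ be obtained by adjoining a least element $\bot$.

\begin{lemma}\label{glue}
Let $\alpha\mapsto M^\alpha$ be a functor from $\Lambda^\bot$ to $p$-flags of dimension $n$, and let $k=|\Lambda|$. There are a flag $L$, subflags $L^\alpha\subset L$ that increase with $\alpha$, and natural maps of flags $L^\alpha\to M^\alpha\times I^k$, such that $L^\bot=M^\bot\times I^k$ and the following hold.
\begin{enumerate}
\item Each $L_i^\alpha\to M_i^\alpha\times I^k$ is a homotopy equivalence.
\item If $M^\bot$ is empty, then $\h{L_i}\simeq\colim_{\alpha\in\Lambda}\h{L_i^\alpha}$.
\item If all the maps $M^\bot\to M^\alpha$ are excisions, then so are $L^\alpha\to M^\alpha\times I^k$ and $L^\alpha\to L$.
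\end{enumerate}
\end{lemma}

\begin{proof}
Index the coordinates of $I^k$ by $\Lambda$. Put $V_\bot=I^k$, and for $\alpha\in\Lambda$ put
\[
V_\alpha=\{t\in I^k : t_\alpha>\tfrac12,\text{ and } t_\beta<\tfrac12\text{ for all $\beta$ incomparable with $\alpha$}\}.
\]
These sets are open and convex. A collection of them has a common point exactly when its indices form a chain.

Glue the manifolds $M_i^\alpha\times V_\alpha$ along the embeddings
\[
M_i^\alpha\times(V_\alpha\cap V_\beta)\longrightarrow M_i^\beta\times(V_\alpha\cap V_\beta),\qquad\alpha<\beta,
\]
and call the result $L_i$. The fiber of $L_i\to I^k$ over $t$ is $M_i^\gamma$, where $\gamma$ is the largest index with $t\in V_\gamma$. Two points of this fiber lie in the open Hausdorff subset $M_i^\gamma\times V_\gamma$, so $L_i$ is Hausdorff. Let $L_i^\alpha$ be the union of the pieces with index at most $\alpha$. It is an open subset of $M_i^\alpha\times I^k$.

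(1) The fiber of $L_i^\alpha\to M_i^\alpha$ over $x$ is the union of those $V_\beta$, $\beta\le\alpha$, for which $x$ lies in the image of $M_i^\beta$. These indices form a poset with greatest element $\alpha$, so the fiber is contractible by the nerve theorem. The projection is a submersion, hence a microfibration. A microfibration with contractible fibers is a weak equivalence \cite[Lemma 2.2]{Wei}.

(2) For $x\in L_i$, the indices $\beta$ with $x\in M_i^\beta\times V_\beta$ form a nonempty chain. So the poset $\{\alpha: x\in L_i^\alpha\}$ has a least element. The claim follows from the Seifert--van Kampen theorem \cite[Theorem A.3.1]{Lur}.

(3) In each of these flags, the complement of the zeroth term is $(M_p^\bot\setminus M_0^\bot)\times I^k$.
\end{proof}

We will use these lemmas together with the following standard criterion. A nonempty $\infty$-category is weakly contractible if every functor to it from a finite poset is null-homotopic on classifying spaces. Indeed, every element of a homotopy group is represented by a map from an iterated barycentric subdivision of the boundary of a simplex, and such a subdivision is the nerve of a finite poset.

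\section{Comparison with retractive spaces}\label{compare}

We now show that the first and third maps in \eqref{three} are equivalences in each simplicial degree.

\subsection{Finite and relatively finite flags}

\begin{lemma}\label{enlarge}
Every object of $\cE_p$ admits an excision to an object of $\cF_p$.
\end{lemma}

\begin{proof}
Let $M$ be relatively finite. Model $M_\bullet$ by a sequence of inclusions of finite-dimensional CW complexes, and model $M_0\to B$ by a cellular map. Then $Y_i=B\cup_{M_0}M_i$ is obtained from $B$ by attaching cells of bounded dimension. It is homotopy equivalent, relative to $B$, to a complex $Y_i'$ with finitely many cells outside $B$.

Choose the equivalence, its inverse and the two homotopies to be cellular and stationary on $B$. For large $d$ they all restrict to the $d$-skeleta, and the $d$-skeleton of $Y_i'$ is finite. So for large $d$ the space $B^{(d)}\cup_{M_0}M_i$ is homotopy finite for every $i$.

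Apply Lemma~\ref{realize} to $\h{M_0}\to B^{(d)}$, and then apply Lemma~\ref{cylinder} with $j=0$. This gives an excision from a stabilization of $M$ to a flag $M'$ with $M_i'\simeq B^{(d)}\cup_{M_0}M_i$.
\end{proof}

\begin{prop}\label{first}
The inclusion $\cF_p\to\cE_p$ is a weak equivalence.
\end{prop}

\begin{proof}
By Quillen's Theorem A, it suffices to show that $M\downarrow\cF_p$ is weakly contractible for every $M\in\cE_p$. This category is nonempty by Lemma~\ref{enlarge}.

A functor to it from a finite poset $\Lambda$ is a diagram $(M^\alpha)$ of excisions indexed by $\Lambda^\bot$, with $M^\bot=M$ and with $M^\alpha$ finite for $\alpha\in\Lambda$. Apply Lemma~\ref{glue}. By (1), the flags $L^\alpha$ are finite for $\alpha\in\Lambda$. By (3), the flag $L$ is relatively finite, so it admits an excision to a finite flag $M'$. The natural zigzag
\[
M^\alpha\longleftarrow L^\alpha\longrightarrow M'
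\]
consists of excisions under $M$ between finite flags. It connects the given functor to a constant one.
\end{proof}

\subsection{Flags and the $S_\bullet$-construction}
We view a point of $S_p\cR$ as a sequence $Y_\bullet=(B=Y_0\to Y_1\to\dots\to Y_p)$ in $\cS_{/B}$. Since $B$ is terminal, a map $\h{M_\bullet}\to Y_\bullet$ is the same as a map of sequences of retractive spaces $\h{M_\bullet,M_0}\to Y_\bullet$. We call the former a \emph{relative equivalence} if the latter is an equivalence.

\begin{lemma}\label{approx}
Let $M$ be any $p$-flag and let $Y_\bullet\in S_p\cR$. Every map $\h{M_\bullet}\to Y_\bullet$ factors as a map of flags $M\times I^k\to M'$, for some $k$, followed by a relative equivalence.
\end{lemma}

\begin{proof}
Represent $Y_\bullet$ by a sequence of CW inclusions with finitely many cells outside $B$. For large $d$ the skeleta $Y_i^{(d)}$ are finite complexes, and $Y_\bullet^{(d)}\to Y_\bullet$ is a relative equivalence in the evident sense. By cellular approximation, for large $d$ the given map factors through $Y_\bullet^{(d)}$. Fix such a $d$ and such a factorization.

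Suppose that $\h{M_i}\to Y_i^{(d)}$ is an equivalence for all $i<j$. After stabilizing $M$, Lemma~\ref{realize} gives an embedding $M_j\subset N$ and an equivalence $\h N\simeq Y_j^{(d)}$ under $\h{M_j}$. Let $M'$ be the flag given by Lemma~\ref{cylinder}. As $\h{M'_\bullet}$ is a pushout, the map to $Y_\bullet^{(d)}$ extends over it. The extension is an equivalence for all $i\le j$. Induction on $j$ finishes the proof.
\end{proof}

\begin{prop}\label{third}
The map $|\cW_p|\to S_p\cR$ is an equivalence.
\end{prop}

\begin{proof}
Colimits of spaces are stable under pullback. So the fiber over $Y_\bullet$ is the classifying space of the $\infty$-category $\cD$ of flags $M$ equipped with a relative equivalence $\h{M_\bullet}\to Y_\bullet$. The morphisms of $\cD$ are all maps of flags over $Y_\bullet$. Lemma~\ref{approx}, applied to the empty flag, shows that $\cD$ is nonempty.

Let $(M^\alpha)$ be a diagram in $\cD$ indexed by a finite poset, and apply Lemma~\ref{glue} with $M^\bot$ empty. By (1), the maps $L^\alpha\to M^\alpha$ form a natural transformation of diagrams in $\cD$. By (2), the maps $\h{L_\bullet^\alpha}\to Y_\bullet$ extend coherently to a map $\h{L_\bullet}\to Y_\bullet$. By Lemma~\ref{approx}, this map factors through an object $M'$ of $\cD$. The natural zigzag $M^\alpha\leftarrow L^\alpha\to M'$ in $\cD$ is a null-homotopy of the diagram. Hence $\cD$ is weakly contractible.
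\end{proof}

\section{Homotopy invariance from cutting and pasting}\label{swindle}

It remains to treat the middle map of \eqref{three}. We first pass to germs, which turns excisions into isomorphisms. We then prove the case of additivity that we need, and apply the infinite repetition from the introduction.

\subsection{Pieces}

\begin{definition}
A \emph{piece} is a locally closed subset $Z$ of a $\Theta$-manifold $U$. A \emph{map of pieces} $(U,Z)\to(U',Z')$ is the germ along $Z$ of an embedding, defined on a neighborhood of $Z$, that carries $Z$ onto a relatively open subset of $Z'$.
\end{definition}

We usually omit $U$ from the notation. Choose a neighborhood $O$ in which $Z$ is closed, and put $\h{Z}_+=\h{O,O\setminus Z}$. By excision this retractive space does not depend on $O$. The relatively open subsets of $Z$ correspond to the open sets between $O\setminus Z$ and $O$. This gives the first two of the following properties, and the third is immediate.
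\begin{itemize}
\item[(a)] If $Z',Z''\subset Z$ are relatively open, then $\h{Z'\cup Z''}_+$ is the pushout of $\h{Z'}_+$ and $\h{Z''}_+$ over $\h{Z'\cap Z''}_+$.
\item[(b)] If $Z'\subset Z$ is relatively open, then $\h{Z\setminus Z'}_+$ is the cofiber of $\h{Z'}_+\to\h Z_+$.
\item[(c)] If $V\subset\R$ is open, then $\h{Z\times V}_+$ is a wedge of copies of $\h Z_+$, one for each component of $V$.
\end{itemize}

Let $\cP_p(n)$ be the following category. An object is a piece $Z$ in an $n$-manifold, with a filtration by relatively open subsets
\[
\emptyset=Z_0\subset Z_1\subset\dots\subset Z_p=Z
\]
such that every $\h{Z_i}_+$ is finite. A morphism is a map of pieces $f$ with $f^{-1}(Z_i')=Z_i$ that induces equivalences $\h{Z_i}_+\to\h{Z_i'}_+$. A monotone map $\phi\colon[q]\to[p]$ acts by passing to the subsets $Z_{\phi(i)}\setminus Z_{\phi(0)}$ of the same ambient manifold. By (b) this makes $\cP_\bullet(n)$ a simplicial category. Let $\cP^{\cong}_\bullet(n)$ be its subcategory of isomorphisms.

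\begin{lemma}\label{germs}
The simplicial functor $M\mapsto(M_i\setminus M_0)_i$ induces weak equivalences $\cE_p(n)\to\cP_p^{\cong}(n)$ and $\cW_p(n)\to\cP_p(n)$.
\end{lemma}

\begin{proof}
The proof is the same in both cases, and uses Quillen's Theorem A. Every filtered piece is isomorphic to the piece of some flag $M$. Consider a diagram in the comma category over that piece, indexed by a finite poset. It consists of flags $M^\alpha$, maps of flags $m_{\alpha\beta}$ for $\alpha<\beta$, and compatible germs $f_\alpha$ of embeddings into $M$ along $Z^\alpha=M_p^\alpha\setminus M_0^\alpha$.

By descending induction on $\alpha$, choose open neighborhoods $O^\alpha\subset M_p^\alpha$ of $Z^\alpha$ with the following properties. The germ $f_\alpha$ is represented by a map of flags defined on $O^\alpha$. For all $\beta>\alpha$ we have $m_{\alpha\beta}(O^\alpha)\subset O^\beta$, and $f_\beta m_{\alpha\beta}=f_\alpha$ on $O^\alpha$. The inclusions $O^\alpha\to M^\alpha$ are excisions, and the natural zigzag $M^\alpha\leftarrow O^\alpha\to M$ is a null-homotopy of the diagram.
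\end{proof}

Next we record chains of equivalences. Let $\cZ_{r,p}(n)$ be the groupoid of objects $Z\in\cP_p(n)$ with a second filtration by relatively open subsets
\[
Z^0\subset Z^1\subset\dots\subset Z^r=Z,
\]
such that the inclusions $\h{Z^j\cap Z_i}_+\to\h{Z_i}_+$ are equivalences for all $i$ and $j$. These form a bisimplicial groupoid, with $\cZ_{0,\bullet}=\cP_\bullet^{\cong}$.

The groupoid $\cZ_{r,p}(n)$ is equivalent to the groupoid of functors $[r]\to\cP_p(n)$. Waldhausen's swallowing lemma \cite[Lemma 1.6.5]{Wal85} therefore gives
\begin{equation}\label{swallow}
|\cZ_{\bullet,\bullet}(n)|\simeq|\cP_\bullet(n)|,
\end{equation}
compatibly with stabilization and with the inclusions of $|\cP^{\cong}_\bullet(n)|$.

The groupoid $\cZ_{r,0}(n)$ is contractible. So $|\cZ_{r,\bullet}(n)|$ is connected, and it is a homotopy associative and commutative $H$-space under disjoint union. Homotopy classes of maps into it form an abelian group. We write $[F]$ for the class of a simplicial functor $F$.

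\subsection{Additivity}
Fix $r$ and $n$. For an open set $V\subset\R$ and an object $Z$ of $\cZ_{r,p}(n)$ with ambient manifold $U$, define three pieces in $U\times\R$:
\begin{align*}
D_V(Z)&=(Z^0\times\R)\cup(Z\times V),\\
A_V(Z)&=D_V(Z)\cap(Z\times I),\\
C_V(Z)&=D_V(Z)\setminus A_V(Z).
\end{align*}
On each of them, pull back both filtrations from $Z$. The piece $A_V(Z)$ is relatively open in $D_V(Z)$.

\begin{lemma}\label{valid}
These formulas define simplicial functors $\cZ_{r,\bullet}(n)\to\cZ_{r,\bullet}(n+1)$.
\end{lemma}

\begin{proof}
Write $Z_i^j=Z^j\cap Z_i$. By (a), the retractive space of the $(i,j)$ term of $D_V(Z)$ is the pushout of
\[
\h{Z_i^0\times\R}_+\longleftarrow\h{Z_i^0\times V}_+\longrightarrow\h{Z_i^j\times V}_+ .
\]
By (c), the right-hand map is a wedge of equivalences. So the pushout is equivalent to $\h{Z_i^0}_+$, compatibly in $j$. In particular it is finite, even if $V$ has infinitely many components. The same argument applies to $A_V$, and the claim for $C_V$ follows from (b). All three constructions commute strictly with passage to subquotients in $i$.
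\end{proof}

The usual proofs of additivity form pushouts, and in our setting these need not be Hausdorff. The following argument uses only subsets of a single manifold.

\begin{prop}\label{additivity}
We have $[D_V]=[A_V]+[C_V]$.
\end{prop}

\begin{proof}
Drop $V$ from the notation and put $X_\bullet=\cZ_{r,\bullet}(n)$. Let $\sd X$ be its edgewise subdivision \cite[\S1]{BHM}. Thus $(\sd X)_p=X_{2p+1}$, where we write the vertices of $[2p+1]$ as
\[
0<\dots<p<0'<\dots<p'.
\]
Restriction to the unprimed or to the primed vertices gives simplicial maps $\iota,\iota'\colon\sd X\to X$. The maps $\Delta^p\to\Delta^{2p+1}$, $t\mapsto(t/2,t/2)$, induce a homeomorphism $|\sd X|\cong|X|$. The maps $\iota$ and $\iota'$ are induced by $t\mapsto(t,0)$ and $t\mapsto(0,t)$, so both are homotopic to this homeomorphism. It therefore suffices to show that $D\iota$ is homotopic to $C\iota\sqcup A\iota'$.

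Let $Z\in X_{2p+1}$. For a vertex $a$ of $[2p+1]$, write $D_a$, $A_a$ and $C_a$ for the corresponding terms in the filtrations of $D(Z)$, $A(Z)$ and $C(Z)$. Given a monotone map $\epsilon\colon[p]\to[1]$, define
\[
G_i=\begin{cases}D_i&\text{if }\epsilon(i)=0,\\ D_i\cup A_{i'}&\text{if }\epsilon(i)=1.\end{cases}
\]
This is an increasing sequence of relatively open subsets of $D(Z)$. Let $H(Z,\epsilon)$ be the piece $G_p\setminus G_0$, filtered by the sets $G_i\setminus G_0$, with second filtration induced from $D(Z)$.

We have $D_i\cap A_{i'}=A_i$. So by (a) and (b), the retractive spaces attached to $H(Z,\epsilon)$ are built by pushouts and cofibers from those of $D(Z)$ and $A(Z)$, naturally in the second filtration. Hence $H(Z,\epsilon)$ lies in $\cZ_{r,p}(n+1)$.

Pulling back $(Z,\epsilon)$ along $\phi\colon[q]\to[p]$ replaces $G_i$ by $G_{\phi(i)}\setminus D_{\phi(0)}$. Since $D_{\phi(0)}\subset G_{\phi(0)}$, the resulting piece is filtered by the sets $G_{\phi(i)}\setminus G_{\phi(0)}$. So $H$ is a simplicial functor
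\[
\sd X\times\Delta^1\longrightarrow\cZ_{r,\bullet}(n+1).
\]

At $\epsilon=0$ it is $D\iota$. At $\epsilon=1$, the inclusions $A_i\subset A_{0'}$ give
\[
G_i\setminus G_0=(C_i\setminus C_0)\cup(A_{i'}\setminus A_{0'}).
\]
The two parts are disjoint. The first is the intersection of $G_i\setminus G_0$ with $D_p$, and the second is its intersection with $A(Z)$. So both parts are relatively open, and hence both are relatively closed. They therefore have disjoint open neighborhoods in $U\times\R$. It follows that the fold map
\[
(U\times\R)\sqcup(U\times\R)\longrightarrow U\times\R
\]
induces an isomorphism of pieces from $C\iota\sqcup A\iota'$ to $H(-,1)$. This isomorphism is natural and simplicial, which completes the proof.
\end{proof}

\subsection{Infinite repetition}

\begin{prop}\label{second}
The map $|\cE_\bullet|\to|\cW_\bullet|$ is an equivalence.
\end{prop}

\begin{proof}
Let $c\colon\cZ_{0,\bullet}\to\cZ_{r,\bullet}$ be the functor that equips a piece with the constant second filtration. By Lemma~\ref{germs} and \eqref{swallow}, it suffices to show that $c$ is an equivalence on realizations for every $r$, in the colimit over $n$. The functor $e(Z)=Z^0$ satisfies $ec=\mathrm{id}$, so $c$ is injective on homotopy groups.

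For surjectivity, let $s\colon\cZ_{r,\bullet}(n)\to\cZ_{r,\bullet}(n+1)$ be the stabilization $Z\mapsto Z\times I$. Put
\[
V=\bigcup_{k\ge0}(k,k+1),\qquad V'=\bigcup_{k\ge1}(k,k+1).
\]
Translation by $1$ is a natural isomorphism $D_V\cong D_{V'}$. Since $V\setminus I=V'\setminus I$, we also have $C_V=C_{V'}$. Proposition~\ref{additivity} gives
\[
[A_V]+[C_V]=[D_V]=[D_{V'}]=[A_{V'}]+[C_V],
\]
and so $[A_V]=[A_{V'}]$. Now $A_V(Z)=Z\times I$ and $A_{V'}(Z)=Z^0\times I$. Thus $s$ is homotopic to $c\,e\,s$. The spaces involved are connected $H$-spaces, so basepoints play no role. Every homotopy class therefore lies in the image of $c$ after one stabilization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The three maps in \eqref{three} are equivalences, by Propositions~\ref{first}, \ref{second} and~\ref{third}. Looping gives the first statement. The second follows from Remark~\ref{tame}.
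\end{proof}

\begin{proof}[Proof of Theorem~\ref{oriented}]
Theorem~\ref{main} identifies $K_i^\square$ with $\pi_iA(BSO)$, and it identifies the map to $K_i(\Z)$ with linearization.

The space $BSO$ is simply connected and has finite skeleta. So the groups $\pi_iA(BSO)$ are finitely generated \cite{Dwy}, and linearization is an isomorphism on $\pi_0$ and $\pi_1$ \cite{Wal78}. This proves (1).

Linearization factors through $A(\ast)$, which is a retract of $A(BSO)$ and is rationally equivalent to $K(\Z)$ \cite{Wal78}. It is therefore rationally surjective. By \cite{Bur,Goo}, its rational kernel in degree $i$ is
\[
H_{i-1}\big((LBSO)_{hS^1},BS^1;\Q\big),
\]
where $L$ denotes the free loop space. Let $\Omega$ be the positive degree part of the algebra in (2). Since $H^*(BSO;\Q)=\Q[p_1,p_2,\dots]$, the corresponding cohomology is computed by the complex $(\Omega[u],\,u\,d)$ with $|u|=2$ \cite{VB}. By the Poincar\'e lemma, $\Omega$ is acyclic for $d$. So this cohomology is the space of exact forms, which proves (2).
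\end{proof}

\end{document}
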